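\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\let\Re\undefined
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\diag}{diag}

\begin{document}


\title{Computing the Crouzeix ratio is NP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a square matrix, and let $\psi(A)$ be the least $K$ for which the numerical range of $A$ is a $K$-spectral set. It is now known that $1\le\psi(A)\le2$. We show that, for every rational $K\in(1,2)$, it is NP-hard to decide whether $\psi(A)\ge K$, even with an inverse-polynomial tolerance, and even for nilpotent matrices whose numerical range is the unit disk. It is also NP-hard to find the degree of an extremal Blaschke product. By contrast, the matrices with this numerical range and $\psi(A)=2$ can be listed explicitly and recognized in polynomial time. We also show that $\psi(A)$ can be arbitrarily close to $\sqrt2$ while its completely bounded analogue equals~$2$.
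\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

This article concerns the problem of finding the best constant in Crouzeix's inequality for a given matrix. We write $W(A)$ and $\sigma(A)$ for the numerical range and the spectrum of $A\in M_n(\CC)$, and $\DD$ and $\TT$ for the open unit disk and the unit circle. The \emph{Crouzeix ratio} of $A$ is
\[
\psi(A):=\sup\bigl\{\|f(A)\|: f\text{ a polynomial},\ |f|\le1\text{ on }W(A)\bigr\}.
\]

Our main result is the following.

\begin{theorem}\label{T:hard}
Let $K$ be a rational number with $1<K<2$. There is a constant $C$ such that it is NP-hard to distinguish between
\[
\psi(A)\ge K+n^{-C}\quad\text{and}\quad\psi(A)\le K-n^{-C}
\]
for nilpotent matrices $A\in M_n(\QQ)$ with $W(A)=\ol\DD$.
\end{theorem}

The proof is given in \S\ref{S:hard}. It follows that, unless $\mathrm P=\mathrm{NP}$, no algorithm computes $\psi(A)$ to within $\eta$ in time polynomial in $1/\eta$ and the length of the input.

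The worst-case value of $\psi$ is now known. Crouzeix \cite{Cr04} conjectured that $\psi(A)\le2$ for all $A$, and Crouzeix and Palencia \cite{CP17} obtained the bound $1+\sqrt2$. The conjecture was proved in 2026 by Jin \cite{Ji26} and by Lorist and Schwenninger \cite{LS26}, and its completely bounded form was proved in \cite{Op26}. For an individual matrix, the usual practice is to bound $\psi(A)$ from below by local optimization, and from above by means of a similarity. See \cite{Cr16,CGL23,GO18} for such computations, and \cite{MMOR24} for the continuity properties of $\psi$. To our knowledge, the complexity of the problem has not previously been determined. The nearest hardness result that we know of is that of Toker and \"Ozbay \cite{TO98} for the structured singular value, where there is no constraint on the numerical range.

If $\sigma(A)$ lies in the interior $\Omega$ of $W(A)$, then $\psi(A)$ is the maximum of $\|f(A)\|$ over the unit ball of $H^\infty(\Omega)$. Each maximizer, or \emph{extremal function}, is a Blaschke product of degree less than $n$ composed with a conformal map of $\Omega$ onto $\DD$ \cite[Theorem~2.1]{Cr04}. Bickel, Gorkin, Greenbaum, Ransford, Schwenninger and Wegert \cite[Question~1.2]{BG20} asked for the degrees of these Blaschke products, given $A$. Partial answers appear in \cite{BG20,Li20}. The next theorem shows that, unless $\mathrm P=\mathrm{NP}$, the question has no efficiently computable answer, even a very approximate one.

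\begin{theorem}\label{T:degree}
For nilpotent matrices $A\in M_n(\QQ)$ with $W(A)=\ol\DD$, it is NP-hard to distinguish between the following two cases:
\begin{enumerate}
\item[\rm(i)] every extremal function has degree at least $\sqrt n$;
\item[\rm(ii)] the extremal functions are exactly the unimodular multiples of $z$.
\end{enumerate}
\end{theorem}

The range of $K$ in Theorem~\ref{T:hard} is the largest possible. Whether $\psi(A)\ge K$ is a trivial question if $K\le1$ or $K>2$, and the following theorem deals with $K=2$. It involves a matrix $A(B,\sqrt2)$, defined in \eqref{E:model} below, which is a reweighted compressed shift of size $1+\deg B$. For $B=z^k$ it is the matrix of Crabb \cite{Cr71}. The $3\times3$ case of the classification is due to Crouzeix \cite[\S10]{Cr16}.

\begin{theorem}\label{T:two}
Let $A$ be a matrix with $W(A)=\ol\DD$. Then $\psi(A)=2$ if and only if $A$ has an orthogonal direct summand unitarily equivalent to $A(B,\sqrt2)$, for some finite Blaschke product $B$ with $B(0)=0$. If $A$ has entries in $\QQ+i\QQ$, then this can be decided in polynomial time.
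\end{theorem}

We prove Theorem~\ref{T:degree} in \S\ref{S:degree} and Theorem~\ref{T:two} in \S\ref{S:two}. In \S\ref{S:cb} we compare $\psi$ with its completely bounded analogue, which is the upper bound obtainable from similarities.

\section{Proof of Theorem~\ref{T:hard}}\label{S:hard}

Theorem~\ref{T:hard} will follow from an asymptotic formula for the Crouzeix ratios of a family of matrices. We build these from the functional model of Sz.-Nagy and Foias \cite{NF10}.

If $W(A)\subset\ol\DD$, let $\psi_\DD(A)$ be the supremum of $\|f(A)\|$ over polynomials bounded by $1$ on $\DD$. By a theorem of Okubo and Ando \cite{OA75}, we have $\psi_\DD(A)\le2$. If also $\sigma(A)\subset\DD$, then this supremum is attained in the unit ball of $H^\infty(\DD)$, and only at finite Blaschke products \cite[Theorem~2.1]{Cr04}. We call these extremal for $\psi_\DD(A)$.

Let $L^2$ and $H^2$ be the Lebesgue and Hardy spaces of $\CC^N$-valued functions on $\TT$, with normalized measure. Norms of functions are $L^2$-norms unless otherwise marked. Let $\Theta$ be a rational $N\times N$ inner function with $\Theta(0)=0$. Then
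\[
\cH_\Theta:=H^2\ominus z\Theta H^2=E_-\oplus E_0\oplus E_+,
\]
where
\[
E_-:=\CC^N,\qquad E_0:=zH^2\ominus\Theta H^2,\qquad E_+:=\Theta\CC^N.
\]
Let $T$ be the compression to $\cH_\Theta$ of multiplication by $z$. It vanishes on $E_+$, and it maps $E_-\oplus E_0$ onto $E_0\oplus E_+$ by $u\mapsto zu$. For $f\in H^\infty(\DD)$, the operator $f(T)$ is the compression of multiplication by $f$. Given $a\in(1,\sqrt2]$, we set
\begin{equation}\label{E:model}
A(\Theta,a):=STS^{-1},\qquad S:=a^{-1}I_{E_-}\oplus I_{E_0}\oplus aI_{E_+}.
\end{equation}

\begin{lemma}\label{L:model}
The operator $A:=A(\Theta,a)$ satisfies $W(A)\subset\ol\DD$. Given $u,v\in\cH_\Theta$, we can write
\[
S^{-1}u=a(x+p),\qquad Sv=a\Theta(y+q),
\]
where $x,y\in\CC^N$, the function $p\in\cH_\Theta$ has only positive frequencies, $q$ has only negative frequencies, and
\begin{equation}\label{E:norms}
\|x\|^2+a^2\|p\|^2\le\|u\|^2,\qquad \|y\|^2+a^2\|q\|^2\le\|v\|^2.
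\end{equation}
For all $f\in H^\infty(\DD)$, we then have
\begin{equation}\label{E:pairing}
\langle f(A)u,v\rangle=a^2\langle f(x+p),\Theta(y+q)\rangle.
\end{equation}
\end{lemma}

Here and below, $f(x+p)$ denotes the pointwise product of $f$ and $x+p$.

\begin{proof}
Let $u_-,u_0,u_+$ be the components of $u$, and likewise for $v$. As $a^2\le2$,
\[
|\langle Au,u\rangle|=|\langle z(au_-+u_0),\,u_0+au_+\rangle|
\le\tfrac{a^2}2\|u_-\|^2+\|u_0\|^2+\tfrac{a^2}2\|u_+\|^2\le\|u\|^2.
\]
Take $x:=u_-$ and $p:=a^{-1}u_0+a^{-2}u_+$, and take $y:=\Theta^*v_+$ and $q:=\Theta^*(a^{-1}v_0+a^{-2}v_-)$. Then $p\in zH^2$, and $q\perp H^2$ because $v_0,v_-\perp\Theta H^2$. The inequalities \eqref{E:norms} hold because $a\ge1$. Lastly, $\langle f(A)u,v\rangle=\langle f(T)S^{-1}u,Sv\rangle$, which gives \eqref{E:pairing}.
\end{proof}

We now encode a graph in $\Theta$. Let $G$ be a $d$-regular graph on $\{1,\dots,N\}$, where $d\ge1$, with edges $\{s_j,t_j\}$ for $1\le j\le r$. Let $\omega(G)$ be its clique number. Writing $e_{st}$ for the matrix units, put
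\[
X_j(z):=z^je_{s_jt_j}-z^{-j}e_{t_js_j},\qquad X:=X_1+\dots+X_r.
\]
On $\TT$, each $X_j$ is skew-Hermitian of norm $1$, and $X_j^3=-X_j$. So, for $\eps>0$,
\[
V_j:=\bigl(I+\tfrac\eps2X_j\bigr)\bigl(I-\tfrac\eps2X_j\bigr)^{-1}
=I+\frac{4\eps X_j+2\eps^2X_j^2}{4+\eps^2}
\]
is unitary on $\TT$. As $X_j^2$ is constant, $V_j$ has frequencies in $[-j,j]$. Define
\begin{equation}\label{E:Theta}
V:=V_1\cdots V_r,\qquad L:=\tfrac12r(r+1),\qquad m:=2L+1,\qquad\Theta:=z^mV.
\end{equation}
Then $\Theta$ is an inner polynomial, divisible by $z^{L+1}$ and of degree at most $M:=3L+1$. Since $z^M\Theta^*$ is a polynomial too, we have $z^{M+1}H^2\subset z\Theta H^2$. Thus $\cH_\Theta$ consists of polynomials of degree at most $M$, and $A(\Theta,a)$ is nilpotent.

Fix $K\in(1,2)$. In this section and the next, $O(t)$ stands for a quantity of norm at most $N^ct$, and \emph{small} $\eps$ means $\eps\le N^{-c}$. In both cases $c$ depends only on $K$, and may change from one occurrence to the next. As $N\ge2$, constant factors and fixed powers of $r$ and $M$ are absorbed in this notation. For instance, uniformly on $\TT$,
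\begin{equation}\label{E:V}
V=I+\eps X+O(\eps^2).
\end{equation}

\begin{theorem}\label{T:expansion}
Let $\Theta$ be as in \eqref{E:Theta}, let $K\le a^2\le2$, and let $A:=A(\Theta,a)$. For small $\eps$,
\begin{equation}\label{E:expansion}
\psi_\DD(A)=a^2-\frac{a^2-1}2\Bigl(d-1+\frac1{\omega(G)}\Bigr)\eps^2+O(\eps^3).
\end{equation}
Further, if $f$ is extremal for $\psi_\DD(A)$, then $\|f-\lambda z^m\|=O(\eps)$ for some $\lambda\in\TT$.
\end{theorem}

\begin{proof}
Put $\beta:=a^2-1$. For a unit vector $x\in\CC^N$, define functions on $\TT$ by
\[
h_x(z):=\langle X(z)x,x\rangle,\qquad Y_x:=Xx-h_xx.
\]
Then $h_x$ is purely imaginary, and $Y_x(z)$ is the projection of $X(z)x$ onto $x^\perp$. We have $Y_x=Y_x^++Y_x^-$, where the two terms have frequencies in $[1,r]$ and $[-r,-1]$ respectively. Different edges contribute different frequencies, so
\[
\|Y_x\|^2=\|Xx\|^2-\|h_x\|^2=d-2\sum_{j=1}^r|x_{s_j}|^2|x_{t_j}|^2.
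\]
The theorem of Motzkin and Straus \cite{MS65} says that the maximum of $2\sum_j\pi_{s_j}\pi_{t_j}$ over probability vectors $\pi$ is $1-1/\omega(G)$. Hence
\[
\mu:=\min_{\|x\|=1}\|Y_x\|^2=d-1+\frac1{\omega(G)}.
\]

\emph{Lower bound.} Let $x$ attain this minimum, and set
\[
g:=1+\eps h_x+\tfrac12\eps^2h_x^2,\qquad p:=\eps a^{-2}Y_x^+,\qquad q:=-\eps a^{-2}Y_x^-.
\]
Since $2r<m$, the function $f:=z^mg$ is a polynomial. On $\TT$ we have $|g|^2=1+\eps^4|h_x|^4/4$, so $1\le|g|\le1+O(\eps^4)$. Since $r\le L$ and $z^{L+1}$ divides $\Theta$, both $p$ and $\Theta q$ lie in $E_0$. Let $u:=x+ap$ and $v:=\Theta(x+aq)$, so that $S^{-1}u=a(x+p)$ and $Sv=a\Theta(x+q)$. We have $\|p\|^2+\|q\|^2=\mu\eps^2/a^4$, and therefore
\[
\|u\|\|v\|\le1+\frac{\mu\eps^2}{2a^2}.
\]
By \eqref{E:V},
\[
\rho:=g(x+p)-V(x+q)=p-q-\eps Y_x+O(\eps^2)=-\beta a^{-2}\eps Y_x+O(\eps^2).
\]
Using \eqref{E:pairing} and $1-\beta^2=(1-\beta)a^2$, we obtain
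\begin{align*}
a^{-2}\Re\langle f(A)u,v\rangle
&=\tfrac12\bigl(\|g(x+p)\|^2+\|x+q\|^2-\|\rho\|^2\bigr)\\
&\ge1+\frac{(1-\beta)\mu\eps^2}{2a^2}+O(\eps^3).
\end{align*}
Dividing by $\|f\|_\infty\|u\|\|v\|$ gives $\psi_\DD(A)\ge a^2-\beta\mu\eps^2/2+O(\eps^3)$.

\emph{Upper bound.} Now let $f$ be any extremal function, and choose unit vectors $u,v$ with $\langle f(A)u,v\rangle=\psi_\DD(A)$. Take $x,y,p,q$ as in Lemma~\ref{L:model}, and put
\[
g:=z^{-m}f,\qquad\rho:=g(x+p)-V(y+q),\qquad\delta:=2-2a^{-2}\psi_\DD(A).
\]
As $|g|=1$ on $\TT$, equation \eqref{E:pairing} gives
\begin{equation}\label{E:delta}
\begin{split}
\delta={}&\bigl(1-\|x\|^2-a^2\|p\|^2\bigr)+\bigl(1-\|y\|^2-a^2\|q\|^2\bigr)\\
&+\beta\|p\|^2+\beta\|q\|^2+\|\rho\|^2.
\end{split}
\end{equation}
All five terms are non-negative, by \eqref{E:norms}, and the lower bound shows that $\delta=O(\eps^2)$. Since $\beta\ge K-1$, it follows that $p$, $q$ and $\rho$ are $O(\eps)$ in $L^2$, and that $\|x\|=1+O(\eps^2)$. As $p$ has frequencies in $[1,M]$, we also have $\|p\|_\infty\le\sqrt M\|p\|=O(\eps)$.

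These estimates and \eqref{E:V} give $\|gx-y\|=O(\eps)$. Taking the pointwise inner product with $x$, we get $\|g-\langle y,x\rangle\|=O(\eps)$. As $|g|=1$, there is $\lambda\in\TT$ with $\|g-\lambda\|=O(\eps)$. This proves the last assertion of the theorem. Replacing $(f,u)$ by $(\ol\lambda f,\lambda u)$, we may suppose that $\lambda=1$. Then $y=\hat x+O(\eps)$, where $\hat x:=x/\|x\|$.

Let $Q$ be the orthogonal projection of $\CC^N$ onto $x^\perp$. We have $Q(gx)=0$ and $\|(g-1)p\|\le\|g-1\|\|p\|_\infty=O(\eps^2)$. Also, by \eqref{E:V},
\[
V(y+q)=y+q+\eps X\hat x+O(\eps^2).
\]
Therefore
\[
Q\rho=(Qp-\eps Y_{\hat x}^+)-Qy-(Qq+\eps Y_{\hat x}^-)+O(\eps^2).
\]
The three main terms are $O(\eps)$, and they are mutually orthogonal, since their frequencies are positive, zero and negative respectively. So \eqref{E:delta} implies that
\[
\delta\ge\beta\|Qp\|^2+\|Qp-\eps Y_{\hat x}^+\|^2+\beta\|Qq\|^2+\|Qq+\eps Y_{\hat x}^-\|^2+O(\eps^3).
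\]
Any two vectors in a Hilbert space satisfy $\beta\|\xi\|^2+\|\xi-\zeta\|^2\ge\frac{\beta}{1+\beta}\|\zeta\|^2$. Hence $\delta\ge\beta a^{-2}\mu\eps^2+O(\eps^3)$, which is the upper bound in \eqref{E:expansion}.
\end{proof}

Two further lemmas are needed, one to obtain rational entries and one to make the numerical range exactly $\ol\DD$.

\begin{lemma}\label{L:rational}
Let $\Theta$ be as in \eqref{E:Theta}, and let $\eps$ and $a$ be rational. Then $\dim\cH_\Theta=N(m+1)$. In a suitable orthonormal basis, $A(\Theta,a)$ has a rational matrix, which can be computed from $G,\eps,a$ in polynomial time.
\end{lemma}

\begin{proof}
Let $\Delta_j$ be the diagonal matrix with $z^j$ in position $s_j$ and $1$ in the other positions. Then $V_j=\Delta_jV_j(1)\Delta_j^{-1}$, and so
\[
z\Theta=(zI)(z^LI)\Bigl(\prod_{j=1}^r\Delta_j\cdot V_j(1)\cdot z^j\Delta_j^{-1}\Bigr)(zI).
\]
Each factor is either a constant rational orthogonal matrix or a matrix $\diag(z^{n_1},\dots,z^{n_N})$ with all $n_i\ge0$. For an inner function $\Phi$, write $\cK_\Phi:=H^2\ominus\Phi H^2$. This space is zero for factors of the first kind, and has the orthonormal basis $\{z^ke_i:0\le k<n_i\}$ for those of the second kind. Repeated use of the identity $\cK_{\Phi\Psi}=\cK_\Phi\oplus\Phi\cK_\Psi$ now gives an orthonormal basis of $\cH_\Theta$. It has $\deg\det(z\Theta)=N(m+1)$ elements, of which the first $N$ span $E_-$ and the last $N$ span $E_+$. Thus $S$ is diagonal in this basis. The basis vectors are polynomials of degree at most $M$, with rational coefficients obtained by multiplying at most $3r+3$ explicit matrices. The entries of $T$ are the inner products $\langle zu,v\rangle$ for basis vectors $u,v$, and the result follows.
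\end{proof}

\begin{lemma}\label{L:disk}
For each $\kappa>1$, there is a nilpotent rational matrix $D$ such that $W(D)=\ol\DD$ and $\psi(D)<\kappa$.
\end{lemma}

\begin{proof}
We use weighted shifts in the form given by Ando's factorization \cite{An73}. Let $0=\theta_0<\dots<\theta_\ell=\pi/2$, and put $w_j:=2\cos\theta_{j-1}\sin\theta_j$. Define $D$ by $De_{j-1}:=w_je_j$ for $1\le j\le\ell$ and $De_\ell:=0$. Then
\[
|\langle Dx,x\rangle|\le\sum_{j=1}^\ell\bigl(|x_{j-1}|^2\cos^2\theta_{j-1}+|x_j|^2\sin^2\theta_j\bigr)=\|x\|^2,
\]
with equality when $x_j\sin\theta_j=x_{j-1}\cos\theta_{j-1}$ for all $j$. The numerical range of a weighted shift is a disk centred at $0$, so $W(D)=\ol\DD$. A diagonal similarity with condition number $\prod_j\max(1,w_j)$ turns $D$ into a contraction. By von Neumann's inequality, this product is an upper bound for $\psi(D)$.

If $\theta_j=j\pi/(2\ell)$, then $w_j=\sin\frac{(2j-1)\pi}{2\ell}+\sin\frac\pi{2\ell}$. Each weight is then at most $1+\pi/(2\ell)$, and the number of weights exceeding $1$ is at most a constant times $\sqrt\ell$. So the product is less than $\kappa$ for large $\ell$. It stays so if we move $\theta_1,\dots,\theta_{\ell-1}$ slightly to make their sines and cosines rational.
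\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:hard}]
It is NP-hard to decide, given a graph $G$ and an integer $k$, whether $\omega(G)\ge k$ \cite{Ka72}. This remains so for regular graphs. Indeed, given a graph with $N_0$ vertices and at least one edge, take $2N_0$ disjoint copies of it. For each vertex $s$, join the copies of $s$ by a regular bipartite graph of degree $N_0-\deg s$. The resulting graph is $N_0$-regular. No new edge lies in a triangle, so the clique number is unchanged.

Let, then, $G$ be $d$-regular on $N$ vertices with $d\ge1$, and let $2\le k\le N$. Set
\[
\mu:=d-1+\frac1{\omega(G)},\qquad\nu:=d-1+\frac12\Bigl(\frac1k+\frac1{k-1}\Bigr).
\]
Then $|\nu-\mu|\ge1/(2N^2)$, and $\nu>\mu$ if and only if $\omega(G)\ge k$.

Let $\eps:=N^{-c_0}$, where $c_0$ is a large integer depending only on $K$. Define $a_*>0$ by
\[
a_*^2-\tfrac12(a_*^2-1)\nu\eps^2=K,\quad\text{that is,}\quad a_*^2=1+\frac{K-1}{1-\nu\eps^2/2}.
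\]
By bisection, compute a rational $a\in[a_*,a_*+\eps^3]$. For large $c_0$ we have $K\le a^2\le2$. By Theorem~\ref{T:expansion}, the matrix $A_G:=A(\Theta,a)$ satisfies
\[
\psi_\DD(A_G)=K+\tfrac12(a^2-1)(\nu-\mu)\eps^2+O(\eps^3).
\]
The middle term has modulus at least $(K-1)\eps^2/(4N^2)$. So, for large $c_0$, we have $\psi_\DD(A_G)\ge K+\eps^3$ if $\omega(G)\ge k$, and $\psi_\DD(A_G)\le K-\eps^3$ otherwise.

Fix $D$ as in Lemma~\ref{L:disk} with $\kappa=K$. For large $c_0$ we have $\psi(D)\le K-\eps^3$. The matrix $A:=A_G\oplus D$ is nilpotent, and by Lemma~\ref{L:rational} it is rational and computable in polynomial time. By Lemma~\ref{L:model} we have $W(A)=\ol\DD$, whence
\[
\psi(A)=\max\{\psi_\DD(A_G),\psi(D)\}.
\]
Its size $n$ is at least $N$, so the theorem holds with $C:=3c_0$.
\end{proof}

\begin{remarks}
(i) The Motzkin--Straus theorem is a standard source of hardness results for polynomial optimization; see for example \cite{HL13}.

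(ii) The gap in Theorem~\ref{T:hard} shrinks as $n$ grows. The theorem leaves open whether $\psi$ can be approximated in polynomial time to each fixed accuracy.
\end{remarks}

\section{Proof of Theorem~\ref{T:degree}}\label{S:degree}

The idea is to let the preceding matrices compete with a $2\times2$ block.

\begin{proof}[Proof of Theorem~\ref{T:degree}]
Carry out the construction of \S\ref{S:hard} with $K:=3/2$. Replacing $G$ by several disjoint copies of itself, we may assume that $N$ exceeds any given constant. Let
\[
A:=A_G\oplus D\oplus J,\qquad J:=\begin{pmatrix}0&0\\K&0\end{pmatrix}.
\]
Then $A$ is nilpotent and rational, and $W(A)=\ol\DD$.

Let $f$ be in the unit ball of $H^\infty(\DD)$. The singular values of $f(J)$ have product $|f(0)|^2$ and difference $K|f'(0)|$. If $\tau:=\|f(J)\|\ge K$, then, by the Schwarz--Pick lemma,
\[
K-\frac{|f(0)|^2}K\le\tau-\frac{|f(0)|^2}\tau=K|f'(0)|\le K-K|f(0)|^2.
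\]
This forces $f(0)=0$ and $|f'(0)|=1$. Thus $\psi_\DD(J)=K$, and this value is attained exactly at the unimodular multiples of $z$.

If $\omega(G)<k$, then $\psi_\DD(A_G)$ and $\psi(D)$ are less than $K$, so (ii) holds.

If $\omega(G)\ge k$, then $\psi_\DD(A_G)>K$, so every extremal function $f$ for $A$ is extremal for $\psi_\DD(A_G)$. By Theorem~\ref{T:expansion}, its $m$-th Taylor coefficient satisfies $|\hat f(m)|=1+O(\eps)$. By the argument principle, for large $c_0$,
\[
\deg f=\langle zf',f\rangle=\sum_{j\ge1}j|\hat f(j)|^2\ge m/2.
\]
Since $r\ge N/2$, we have $m\ge N^2/4$. The size $n$ of $A$ is $N(m+1)$ plus a constant, so it is at most a constant times $m^{3/2}$. Hence $m/2\ge\sqrt n$ for large $N$, and (i) holds.
\end{proof}

\section{Proof of Theorem~\ref{T:two}}\label{S:two}

We examine the case of equality in a proof of the bound $\psi_\DD\le2$ due to Caldwell, Greenbaum and Li \cite{CGL18}, in the form given to it by Clou\^atre, Ostermann and Ransford \cite[\S4]{COR23}. That proof has two ingredients.

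The first is Berger's dilation theorem \cite{Be65}. If $W(A)\subset\ol\DD$, then there is a unitary $U$ on a Hilbert space containing $\CC^n$ such that, for all $g$ in the disk algebra,
\begin{equation}\label{E:Berger}
g(A)=2Pg(U)|_{\CC^n}-g(0)I,
\end{equation}
where $P$ is the orthogonal projection onto $\CC^n$. The second is an orthogonality property found by Crouzeix, Gilfeather and Holbrook \cite{CGH14}; see also \cite[Lemma~4.2]{COR23}.

\begin{lemma}\label{L:orth}
Let $R$ be a matrix with $\sigma(R)\subset\ol\DD$ and $\|R\|>1$, such that $\|\phi(R)\|\le\|R\|$ for every automorphism $\phi$ of $\DD$. Then $Rx\perp x$ whenever $\|Rx\|=\|R\|\|x\|$.
\end{lemma}

Theorem~\ref{T:two} will be deduced from the following more precise statement. Given $A$ with $W(A)\subset\ol\DD$, put
\[
E:=\ker A^*\ominus(\ker A\cap\ker A^*),\qquad F:=\ker A,
\]
and, with $P_E$ and $P_F$ the orthogonal projections onto these spaces, put
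\[
C(z):=\tfrac12P_F\bigl(I+(I-zA)^{-1}\bigr)P_E.
\]

\begin{theorem}\label{T:equality}
If $W(A)\subset\ol\DD$, then the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $\psi_\DD(A)=2$;
\item[\rm(ii)] $A$ has an orthogonal direct summand unitarily equivalent to $A(B,\sqrt2)$, for some finite Blaschke product $B$ with $B(0)=0$;
\item[\rm(iii)] there are unit vectors $x\in E$ and $y\in F$ such that $\langle C(z)x,y\rangle$ is a finite Blaschke product (possibly constant).
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that (i) holds. Eigenvalues on $\TT$ lie on the boundary of $W(A)$, so they split off as a unitary direct summand. We may therefore assume that $\sigma(A)\subset\DD$. Let $B$ be extremal, and choose unit vectors $x,y$ with $B(A)x=2y$. Lemma~\ref{L:orth} applies to $B(A)$ and gives $x\perp y$. So, by \eqref{E:Berger},
\[
2=\langle B(A)x,y\rangle=2\langle B(U)x,y\rangle.
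\]
As $B(U)$ is unitary, it follows that $B(U)x=y$. Returning to \eqref{E:Berger}, we find that $B(0)=0$ and $B(A)^*y=2x$. Furthermore,
\begin{align*}
Ay&=2PUB(U)x=AB(A)x=2Ay,\\
A^*x&=2PU^*B(U)^*y=A^*B(A)^*y=2A^*x,
\end{align*}
so $Ay=0$ and $A^*x=0$. In particular $\langle U^jx,x\rangle=0$ for $j\ge1$, so the map $g\mapsto g(U)x$ preserves $L^2$ inner products.

Define $\Gamma:\cH_B\to\CC^n$ by $\Gamma g:=g(A)x$. Then $\Gamma1=x$ and $\Gamma B=2y$, and $\Gamma T=A\Gamma$ because $Ay=0$. The map $g\mapsto\tilde g:=B\ol g$ is an involution of $E_0=zH^2\ominus BH^2$. For $g\in E_0$, we have
\begin{equation}\label{E:flip}
\tilde g(A)^*y=2Pg(U)B(U)^*y=2Pg(U)x=\Gamma g.
\end{equation}
Consequently
\[
\|\Gamma g\|^2=\langle(\tilde gg)(A)x,y\rangle=2\langle(\tilde gg)(U)x,B(U)x\rangle=2\|g\|^2.
\]
Also $\langle\Gamma g,x\rangle=2\langle g,1\rangle=0$ and $\langle\Gamma g,y\rangle=2\langle g,B\rangle=0$. So, with $S$ as in \eqref{E:model} for $a=\sqrt2$, the map $\Lambda:=\Gamma S^{-1}/\sqrt2$ is an isometry, and $A\Lambda=\Lambda A(B,\sqrt2)$. By \eqref{E:flip}, its range is $\{g(A)^*y:g\in\cH_B\}$. This space is invariant under $A^*$, because $A^*B(A)^*y=2A^*x=0$. Thus the range of $\Lambda$ reduces $A$, which proves (ii).

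Suppose that (ii) holds. In the summand, take $x:=1$ and $y:=B$. Then $y\in F$. Also $A^*x=0$, and $x=\frac12B(A)^*y$ is orthogonal to $\ker A$, so $x\in E$. By \eqref{E:pairing}, we have $\langle A^jx,y\rangle=2\langle z^j,B\rangle$ for all $j\ge0$. Therefore $\langle C(z)x,y\rangle=\ol{B(\ol z)}$, which proves (iii).

Finally, suppose that (iii) holds, and write $\langle C(z)x,y\rangle=\ol{B(\ol z)}$, where $B$ is a finite Blaschke product. By \eqref{E:Berger}, we have $\langle C(z)x,y\rangle=\sum_{j\ge0}\langle U^jx,y\rangle z^j$. Hence $\langle B(U)x,y\rangle=\sum_j|\hat B(j)|^2=1$, and so $B(U)x=y$. It follows that
\[
B(A)x=2y-B(0)x\quad\text{and}\quad AB(A)x=2PUy=Ay=0.
\]
Together these give $B(0)Ax=0$. As $x\in E$, we have $Ax\ne0$. Thus $B(0)=0$ and $B(A)x=2y$, which proves (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:two}]
It remains to show that (iii) can be tested in polynomial time. Let $|z|\le1$, with $I-zA$ invertible. The matrix $Z:=\Re(I-zA)^{-1}$ is positive semidefinite, since $\Re(I-zA)$ is. For $x\in E$ and $y\in F$, we have
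\[
\langle Zx,x\rangle=\|x\|^2,\qquad\langle Zy,y\rangle=\|y\|^2,\qquad\langle Zx,y\rangle=\langle C(z)x,y\rangle.
\]
So $\|C(z)\|\le1$, by the Cauchy--Schwarz inequality.

Among the points $(j+i)/(j-i)\in\TT$ with $1\le j\le3n+1$, choose distinct points $z_1,\dots,z_{2n+1}$ at which $I-zA$ is invertible. The function $\langle C(z)x,y\rangle$ is holomorphic on $\DD$ and is a quotient of polynomials of degree at most $n$. A non-zero trigonometric polynomial of degree at most $n$ has at most $2n$ zeros on $\TT$. Hence this function is a finite Blaschke product if and only if it has modulus $1$ at every $z_j$.

Put $M_j:=C(z_1)^*C(z_j)$. If (iii) holds, then each $C(z_j)x$ is a unimodular multiple of $y$, and $C(z_1)^*y$ is a unimodular multiple of $x$. So $x$ is a common eigenvector of the $M_j$, with unimodular eigenvalues. Conversely, if $x$ is a unit vector with this property, then $x\in E$, and (iii) holds with $y:=C(z_1)x$.

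The $M_j$ are contractions, and commuting matrices have a common eigenvector. So such an $x$ exists if and only if
\[
\mathcal N:=\bigcap_j\ker(I-M_j^*M_j)\cap\bigcap_{j,k}\ker(M_jM_k-M_kM_j)
\]
contains a non-zero subspace invariant under all the $M_j$. Equivalently, the smallest subspace containing $\mathcal N^\perp$ and invariant under all the $M_j^*$ is not $\CC^n$. To compute that subspace, start with a basis of $\mathcal N^\perp$, and keep adjoining images of basis vectors under the $M_j^*$ as long as this increases the span. At most $n$ vectors are adjoined, each obtained from an initial vector by at most $n$ multiplications. Every step is linear algebra over $\QQ+i\QQ$, on numbers of polynomial length.
\end{proof}

\section{The completely bounded ratio}\label{S:cb}

In this section we consider the quantity $\psi_{cb}(A)$, defined like $\psi(A)$ but with matrix-valued polynomials of all sizes. When $W(A)=\ol\DD$, Paulsen's similarity theorem \cite{Pa84} expresses it as the value of a semidefinite program:
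\[
\psi_{cb}(A)^2=\min\{t: I\le H\le tI\text{ and }A^*HA\le H\text{ for some }H\}.
\]
This program cannot detect the clique number in \eqref{E:expansion}, as the next lemma shows.

\begin{lemma}\label{L:cb}
Let $\Theta$ be an inner matrix polynomial with $\Theta(0)=0$, and let $A:=A(\Theta,a)$. The supremum of $\|\Phi(A)\|$ over matrix polynomials $\Phi$ of norm at most $1$ on $\DD$ is equal to $a^2$.
\end{lemma}

\begin{proof}
The supremum is at most $\|S\|\|S^{-1}\|=a^2$, by the matrix form of von Neumann's inequality. Conversely, $\sum_i\Theta_{ij}(A)e_i=a^2\Theta e_j$ for each $j$. So, if $\Phi$ is the transpose of $\Theta$, then $\Phi(A)$ maps $(e_1,\dots,e_N)$ to $a^2(\Theta e_1,\dots,\Theta e_N)$.
\end{proof}

Scalar and complete polynomial bounds are known to differ for some matrices \cite{CGH14}. We finish by showing that, for Crouzeix ratios, they can differ by a factor approaching $\sqrt2$.

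\begin{proposition}\label{P:gap}
For each $N\ge1$, there is a nilpotent matrix $A$ with $W(A)=\ol\DD$ such that
\[
\psi_{cb}(A)=2\quad\text{and}\quad\sqrt2\le\psi(A)\le\sqrt2+N^{-1/2}.
\]
\end{proposition}

\begin{proof}
Put $a:=\sqrt2$ and $s:=N^{-1/2}$. Let $\mathcal F$ be the unitary Fourier matrix of size $N$, and let
\[
\Theta(z):=z\diag(1,z,\dots,z^{N-1})\,\mathcal F\,\diag(1,z^N,\dots,z^{N(N-1)}).
\]
Set $A_0:=A(\Theta,a)$ and $A:=A_0\oplus D$, where $D$ is given by Lemma~\ref{L:disk} with $\kappa=\sqrt2$. Then $W(A)=\ol\DD$. The similarity used in that lemma bounds $\psi_{cb}(D)$ by $\sqrt2$ as well, so $\psi_{cb}(A)=2$ by Lemma~\ref{L:cb}. Also $\psi(A)\ge\|A_0e_1\|=a\|S(ze_1)\|\ge a$.

Let $f$ be extremal for $\psi_\DD(A_0)$, and let $\Pi_1,\Pi_2$ be the orthogonal projections of $L^2$ onto $f\CC^N$ and $\Theta\CC^N$. The entries of $\Theta$ are monomials of distinct degrees, with coefficients of modulus $s$. So, for unit vectors $x,y\in\CC^N$, the scalar function $\langle\Theta(z)y,x\rangle$ has $L^2$-norm $s$. Hence $\|\Pi_2\Pi_1\|\le s$, and therefore $\|\Pi_1+\Pi_2\|\le1+s$.

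Given unit vectors $u,v\in\cH_\Theta$, take $x,y,p,q$ as in Lemma~\ref{L:model}. By \eqref{E:norms}, the functions $\xi:=f(x+ap)$ and $\zeta:=\Theta(y+aq)$ have norm at most $1$. Since $\Pi_1\xi=fx$ and $\Pi_2\zeta=\Theta y$, equation \eqref{E:pairing} becomes
\[
\langle f(A_0)u,v\rangle=\bigl\langle(I+(a-1)\Pi_1)\xi,\,(I+(a-1)\Pi_2)\zeta\bigr\rangle.
\]
It follows that
\[
\psi_\DD(A_0)\le1+(a-1)(1+s)+(a-1)^2s=a+a(a-1)s\le\sqrt2+s.\qedhere
\]
\end{proof}

\end{document}
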